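\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{teor}{Theorem}[section]
\newtheorem{defi}[teor]{Definition}
\newtheorem{lema}[teor]{Lemma}
\newtheorem{prop}[teor]{Proposition}
\newtheorem{cor}[teor]{Corollary}
\newtheorem{rem}[teor]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\Gen}{Gen}
\DeclareMathOperator{\Qcoh}{Qcoh}
\newcommand{\G}{\mathcal G}
\newcommand{\T}{\mathcal T}
\newcommand{\F}{\mathcal F}
\newcommand{\Scal}{\mathcal S}
\newcommand{\Lcal}{\mathcal L}
\newcommand{\X}{\mathbb X}
\newcommand{\Der}{\mathbf D}
\newcommand{\bt}{\mathbf t}
\newcommand{\Ht}{\mathcal H_{\mathbf t}}
\newcommand{\fp}{\mathrm{fp}}
\newcommand{\Tfp}{\mathcal T_{\mathrm{fp}}}
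\newcommand{\summ}{\mathrm{sum}}
\newcommand{\Mod}{\mathrm{Mod}\text{-}}

\begin{document}

\title[Finitely generated, finitely presented and coherent hearts]{Locally finitely generated, finitely presented and coherent hearts: the general case}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Torsion pair, Happel-Reiten-Smal\o\ heart, locally finitely generated, locally finitely presented, locally coherent.}

\begin{abstract}
Let $\bt$ be a torsion pair in a locally finitely presented Grothendieck category $\G$, with Happel-Reiten-Smal\o\ heart $\Ht$. Parra, Saor\'in and Virili proved, under either of two additional hypotheses, that $\Ht$ is locally finitely presented exactly when $\bt$ is generated by finitely presented objects. We determine what happens without these hypotheses. The condition on $\bt$ is always equivalent to $\Ht$ being locally finitely \emph{generated}, and an example shows that it does not imply local finite presentability. We identify the missing condition and prove that it is automatic when $\G$ has finitely $2$-presented generators, and for quasi-coherent sheaves on any quasi-compact semi-separated scheme. We also characterize the local coherence of $\Ht$, with no restriction on the torsion pair.
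\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

A torsion pair $\bt=(\T,\F)$ in a Grothendieck category $\G$ determines a $t$-structure \cite{BBD} in the derived category $\Der(\G)$, by a construction of Happel, Reiten and Smal\o\ \cite{HRS}. Its heart $\Ht$ consists of the complexes with $H^{-1}$ in $\F$, $H^0$ in $\T$, and no other cohomology. Parra and Saor\'in \cite{PS1,PS2} showed that $\Ht$ is a Grothendieck category precisely when $\bt$ is of finite type, that is, when $\F$ is closed under direct limits.

\smallskip
Suppose that $\G$ is locally finitely presented. Parra, Saor\'in and Virili \cite[Theorem~B]{PSV} proved that $\Ht$ is a locally finitely presented Grothendieck category if and only if $\bt$ is generated by finitely presented objects, provided that one of the following holds:
\begin{enumerate}
\item[($\dag^\sharp$)] each finitely presented $T\in\T$ is finitely $2$-presented, and $\Ext^2_\G(T,-)$ preserves direct limits in $\F$;
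\item[($\bullet$)] $\G$ is generated by finitely presented objects that are compact in $\Der(\G)$.
\end{enumerate}
The second case depends on the compact generation of the $t$-structure \cite{BP,SSV} and on the theorem of Saor\'in and \v S\v tov\'i\v cek \cite{SS} on hearts of compactly generated $t$-structures. Local coherence of $\Ht$ has been characterized when $\G$ is locally coherent, when $\F$ is generating, and when the tilted torsion pair restricts to the finitely presented objects of the heart (see \cite{Sa} and \cite[Sections~7 and~8]{PSV}). Martini and Parra \cite{MP} treated hereditary torsion pairs over commutative rings. To our knowledge, neither problem has been solved for a general $\G$, and the second has not been solved for modules over a general ring.

\smallskip
We give necessary and sufficient conditions for both properties. In Theorems~A, B and~E and in Corollary~C, $\G$ is any locally finitely presented Grothendieck category and $\bt$ is any torsion pair in it. The first result (Theorem~\ref{thmA}) shows which property of the heart the condition of \cite{PSV} expresses in general.

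\medskip\noindent
{\bf Theorem A.} {\em The following are equivalent:
\begin{enumerate}[\rm (1)]
\item $\Ht$ is a locally finitely generated Grothendieck category;
\item $\T=\varinjlim(\T\cap\fp(\G))$;
\item $\bt$ is generated by finitely presented objects.
\end{enumerate}}

\medskip
The proof of ``(3)$\Rightarrow$(2)'' takes place inside $\G$. Such a proof was requested, for modules, in \cite[Question~6.2]{PSV}.

The next statement needs some terminology. An object is \emph{$\bt$-finitely presented} if it is the quotient of a finitely presented object by a torsion subobject. A \emph{torsion presentation} is a morphism $c\colon N\to P$ in $\fp(\G)$ with cokernel in $\T$. A \emph{refinement} of $c$ is a torsion presentation $c'$ with a morphism of arrows $c'\to c$ that is invertible on cokernels. We call $c$ \emph{tight} if $(N\times_PQ)/t(\Ker c)$ is $\bt$-finitely presented for each $Q\to P$ in $\fp(\G)$ such that $Q\to\Coker c$ is epic. The main result (Theorem~\ref{thmB}) is then:

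\medskip\noindent
{\bf Theorem B.} {\em The heart $\Ht$ is a locally finitely presented Grothendieck category if and only if $\bt$ is generated by finitely presented objects and every torsion presentation has a tight refinement.}

\medskip
Both hypotheses of \cite[Theorem~B]{PSV} can now be weakened, and a geometric case can be added (Corollary~\ref{corC}).

\medskip\noindent
{\bf Corollary C.} {\em Assume one of the following:
\begin{enumerate}[\rm (a)]
\item $\G$ has a set of finitely $2$-presented generators;
\item $\Ext^2_\G(T,-)$ preserves direct limits in $\F$, for each $T\in\T\cap\fp(\G)$;
\item $\G=\Qcoh(\X)$ for a quasi-compact semi-separated scheme $\X$.
\end{enumerate}
Then $\Ht$ is a locally finitely presented Grothendieck category if and only if $\bt$ is generated by finitely presented objects.}

\medskip
Here (a) follows from ($\bullet$), and also from the local coherence of $\G$. Condition (b) is one half of ($\dag^\sharp$). Case (c) needs neither the coherence nor the regularity assumed in \cite[Corollary~C]{PSV}. The other half of ($\dag^\sharp$) is not sufficient, so the refinement condition in Theorem~B cannot be omitted (Theorem~\ref{thmD}).

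\medskip\noindent
{\bf Theorem D.} {\em There are a Grothendieck category $\G$ with a finitely presented generator and a hereditary torsion pair $\bt$ in $\G$, generated by one finitely presented simple object, such that $\T\cap\fp(\G)\subseteq\fp_2(\G)$ and $\Ht$ is not locally finitely presented.}

\medskip
Theorem~\ref{thmE} characterizes the local coherence of $\Ht$ for all $\G$ and $\bt$. We state here the simpler form that it takes in case (a), which includes all module categories. A \emph{$\bt$-map} is a morphism with kernel in $\F$ and cokernel in $\T$.

\medskip\noindent
{\bf Theorem E.} {\em Suppose that $\G$ has a set $\Scal$ of finitely $2$-presented generators. Then $\Ht$ is a locally coherent Grothendieck category if and only if both of the following hold:
\begin{enumerate}[\rm (1)]
\item $\bt$ is generated by finitely presented objects;
\item if $A'\to A\to P$ are $\bt$-maps, with $A'$ and $A$ $\bt$-finitely presented and $P\in\summ(\Scal)$, then $A'\times_AQ$ is $\bt$-finitely presented for some (equivalently, every) epimorphism $Q\to A$ with $Q\in\summ(\Scal)$.
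\end{enumerate}}

\medskip
Sections~\ref{s1} and~\ref{s2} recall the results we use and prepare some lemmas on torsion objects and two-term complexes. Sections~\ref{s3} and~\ref{s4} describe the finitely generated and the finitely presented objects of $\Ht$ by pullbacks in $\G$, and Theorem~A is proved on the way. These descriptions are applied to local finite presentability in Section~\ref{s5} and to local coherence in Section~\ref{s6}. The example is constructed in Section~\ref{s7}.

\section*{List of symbols and conventions}

\begin{itemize}
\item $\G$ is a locally finitely presented Grothendieck category;
\item $\bt=(\T,\F)$ is a torsion pair in $\G$, with torsion radical $t$, and $f(X):=X/t(X)$;
\item $\fp_0(\G)$ is the class of finitely generated objects;
\item for $n\geq1$, $\fp_n(\G)$ is the class of finitely $n$-presented objects \cite{BGP}, that is, of those $X$ such that $\Ext^k_\G(X,-)$ preserves direct limits for $0\le k<n$;
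\item $\fp(\G):=\fp_1(\G)$ and $\Tfp:=\T\cap\fp(\G)$;
\item $\summ(\Scal)$, $\Gen(\Scal)$ and $\varinjlim\Scal$ consist, respectively, of the finite coproducts, the quotients of coproducts, and the direct limits of objects of $\Scal$.
\end{itemize}
The pair $\bt$ is {\bf generated by finitely presented objects} if $\F=\Tfp^\perp$. It is then of finite type. A {\bf null system} is a direct system whose direct limit is zero.

\section{Preliminaries on finiteness conditions and torsion pairs}\label{s1}

We first list three standard facts. We then study the finitely presented objects of a torsion class.

\subsection{Finiteness conditions}
The following hold in any Grothendieck category, and we shall use them in $\Ht$ as well as in $\G$.
\begin{enumerate}
\item[(G1)] An object $X$ is finitely generated if and only if $\varinjlim\Hom(X,Y_i)=0$ for each null system $(Y_i)$. If $X$ is finitely presented, then $\varinjlim\Ext^1(X,Y_i)\to\Ext^1(X,\varinjlim Y_i)$ is injective for each direct system. See \cite[Propositions~1.1 and~1.6]{PSV}. For the ``if'' part, take $Y_i=X/X_i$, where $X=\bigcup X_i$ is a direct union.
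\item[(G2)] Let $0\to X\to Y\to Z\to0$ be exact and $n\geq 0$. If $X\in\fp_n$ and $Y\in\fp_{n+1}$, then $Z\in\fp_{n+1}$. If $Y\in\fp_n$ and $Z\in\fp_{n+1}$, then $X\in\fp_n$. If $X,Z\in\fp_n$, then $Y\in\fp_n$. See \cite[Lemma~1.7]{PSV}.
\item[(G3)] If the category is locally finitely generated, a finitely generated object $X$ is finitely presented if and only if each epimorphism from a finitely generated object onto $X$ has finitely generated kernel. See \cite[Proposition~V.3.4]{St}.
\end{enumerate}

Relative notions of the following kind are familiar from the theory of relatively coherent rings; see \cite{J,Z}.

\begin{defi}
An object $A\in\G$ is {\bf $\bt$-finitely generated} if $A/A_0\in\T$ for some finitely generated subobject $A_0$. It is {\bf $\bt$-finitely presented} if there is an epimorphism $N\to A$ with $N\in\fp(\G)$ and kernel in $\T$.
\end{defi}

Note that a $\bt$-finitely presented object is finitely generated in the usual sense.

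\subsection{Torsion pairs generated by finitely presented objects}

\begin{lema}\label{lift}
Let $\bt$ be of finite type.
\begin{enumerate}[\rm (1)]
\item If $K$ is finitely generated and $K/L\in\T$, then $K/L_0\in\T$ for some finitely generated $L_0\subseteq L$. In particular, each finitely generated torsion object is a quotient of an object of $\Tfp$.
\item Let $\pi\colon E\to N$ be an epimorphism with $N\in\fp(\G)$ and $\Ker\pi\in\Gen(\Tfp)$. There is $u\colon N'\to E$, with $N'\in\fp(\G)$, such that $\pi u$ is an epimorphism with kernel in $\T$.
\end{enumerate}
\end{lema}
\begin{proof}
(1). Write $L$ as the direct union of its finitely generated subobjects $L_i$. Since $\T$ and $\F$ are closed under direct limits, $t$ and $f$ preserve direct limits. Thus $(f(K/L_i))$ is a null system. By (G1), one of the epimorphisms $K\to f(K/L_i)$ is zero. For the last assertion, take $K$ finitely presented.

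\smallskip\noindent
(2). Choose $v\colon P\to E$ with $P\in\fp(\G)$ and $\pi v$ epic. Then $K:=\Ker(\pi v)$ is finitely generated, so $v(K)$ lies in the image of some $w\colon T\to\Ker\pi$ with $T\in\Tfp$. Put $u_0:=(v,w)\colon P\oplus T\to E$. The object $\Ker(\pi u_0)=K\oplus T$ is finitely generated, and its quotient by $\Ker u_0$ is $w(T)\in\T$. By (1), there is a finitely generated $L_0\subseteq\Ker u_0$ with $(K\oplus T)/L_0\in\T$. Take $N':=(P\oplus T)/L_0$.
\end{proof}

\begin{prop}\label{strong}
If $\bt$ is generated by finitely presented objects, then $\T=\Gen(\Tfp)=\varinjlim\Tfp$.
\end{prop}
\begin{proof}
Let $X\in\T$, and let $Y\subseteq X$ be the sum of the images of all morphisms from objects of $\Tfp$. Given $\phi\colon N\to X/Y$ with $N\in\Tfp$, apply Lemma~\ref{lift}(2) to the projection $E:=X\times_{X/Y}N\to N$, whose kernel is $Y$. The resulting $N'$ is an extension of torsion objects, so $N'\in\Tfp$ and $N'\to E\to X$ has image in $Y$. As $N'\to N$ is epic, $\phi=0$. Hence $X/Y\in\T\cap\Tfp^\perp=0$, which proves the first equality. The first equality implies the second by \cite[Proposition~2.8]{PSV}.
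\end{proof}

\section{Preliminaries on the heart}\label{s2}

This section explains how to compute in $\Ht$ with morphisms of $\G$.

\subsection{Direct limits}
Short exact sequences in $\Ht$ correspond to triangles of $\Der(\G)$ with all vertices in $\Ht$. In particular, $H^0$ takes epimorphisms of $\Ht$ to epimorphisms, and each $X\in\Ht$ sits in a natural exact sequence $0\to H^{-1}(X)[1]\to X\to H^0(X)[0]\to0$. We use two further known results.
\begin{enumerate}
\item[(H1)] $\Ht$ is a Grothendieck category if and only if $\bt$ is of finite type \cite[Theorem~1.2]{PS2}.
\item[(H2)] In that case, $H^{-1},H^0\colon\Ht\to\G$ preserve direct limits \cite[Theorem~4.8]{PS1}. Consequently, for a direct system of complexes lying in $\Ht$ and chain maps, the termwise direct limit is the direct limit in $\Ht$. Moreover, $H^0(\fp(\Ht))\subseteq\fp(\G)$ \cite[Corollary~5.1]{PSV}.
\end{enumerate}

\subsection{Two-term complexes}
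For $d\colon A\to B$ in $\G$, let $[d]$ be the complex $A\to B$ in degrees $-1$ and $0$. There is a triangle $A\to B\to[d]\to A[1]$. We call $d$ a {\bf $\bt$-map} if $\Ker d\in\F$ and $\Coker d\in\T$. Up to isomorphism, the objects of $\Ht$ are the $[d]$ with $d$ a $\bt$-map. For any $g\colon A'\to A$, the octahedral axiom gives a triangle
\begin{equation}\label{oct}
[g]\longrightarrow[dg]\xrightarrow{\ (g,1)\ }[d]\longrightarrow[g][1].
\end{equation}
If $g$ and $d$ are $\bt$-maps, then so is $dg$, and \eqref{oct} is a short exact sequence in $\Ht$.

A morphism $c\colon N\to P$ with torsion cokernel induces a $\bt$-map
\[
\bar c\colon N/t(\Ker c)\longrightarrow P,
\]
functorially in $c$. If $d\colon A\to P$ is a $\bt$-map and $e\colon N\to A$ is an epimorphism with torsion kernel, then $t(\Ker(de))=\Ker e$, so $\overline{de}$ is identified with $d$.

\begin{defi}
A {\bf frame} of a morphism $d\colon A\to B$ is a morphism $p\colon Q\to B$, with $Q\in\fp(\G)$, such that $Q\to\Coker d$ is epic. We put $A_p:=A\times_BQ$ and denote the projection by $d_p\colon A_p\to Q$.
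\end{defi}

Frames exist if and only if $\Coker d$ is finitely generated. In that case $Q$ can be taken in $\summ(\Scal)$, for any given set $\Scal$ of finitely presented generators. For each frame the sequence
\begin{equation}\label{pb}
0\longrightarrow A_p\longrightarrow A\oplus Q\longrightarrow B\longrightarrow0
\end{equation}
is exact, so $[d_p]\to[d]$ is a quasi-isomorphism.

\begin{lema}\label{chain}
Let $\Scal$ be a set of finitely presented generators and $d\colon A\to B$ a morphism in $\G$. Let $X\in\Der(\G)$ have cohomology only in degrees $-1$ and $0$, with $H^0(X)$ finitely generated, and let $\pi\colon X\to[d]$ be such that $H^0(\pi)$ is epic.
\begin{enumerate}[\rm (1)]
\item There are a frame $p\colon Q\to B$ of $d$ with $Q\in\summ(\Scal)$, a morphism $g\colon A'\to A_p$, and an isomorphism $X\cong[d_pg]$ that identifies $\pi$ with the chain map $[d_pg]\to[d_p]\to[d]$.
\item If $\pi$ is an epimorphism in $\Ht$, then $g$ is a $\bt$-map and $\Ker\pi\cong[g]$.
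\end{enumerate}
\end{lema}
\begin{proof}
Represent $\pi$ by a quasi-isomorphism $X'\to X$ and a chain map $X'\to[d]$. Replace $X'$ by its subcomplex $\tau^{\le0}X'$. The chain map then factors through the quotient $\tau^{\ge-1}X'$, since $[d]$ is zero in degree $-2$. So we may assume that $X=[d']$ and that $\pi$ is a chain map. After pulling $d'$ back along a frame, we may also assume that $d'\colon A'\to Q$ has $Q\in\summ(\Scal)$. The component $p:=\pi^0$ is a frame of $d$, and $(\pi^{-1},d')$ defines $g\colon A'\to A_p$ with $d_pg=d'$. This proves (1), and (2) follows from \eqref{oct}.
\end{proof}

\section{Finitely generated objects in the heart}\label{s3}

Finite generation in $\Ht$ can be tested on a single frame. This leads directly to Theorem~A.

\begin{prop}\label{fg}
Let $\bt$ be of finite type and let $d\colon A\to B$ be a $\bt$-map. Then $[d]$ is finitely generated in $\Ht$ if and only if $\Coker d$ is finitely generated and $A_p$ is $\bt$-finitely generated for some (equivalently, every) frame $p$.
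\end{prop}
\begin{proof}
Suppose that $[d]$ is finitely generated, and let $T:=\Coker d=\bigcup Y_i$ be a direct union. By (H2), the $(T/Y_i)[0]$ form a null system in $\Ht$. So some canonical map $[d]\to(T/Y_i)[0]$ is zero, that is, $Y_i=T$. Hence $T$ is finitely generated. As $[d_p]\cong[d]$, it remains to prove that, when $B$ is finitely presented, $[d]$ is finitely generated if and only if $A$ is $\bt$-finitely generated.

Let $A_0\subseteq A$ be finitely generated with $A/A_0\in\T$. For $X\in\Ht$ there are natural exact sequences
\begin{gather*}
\G(A,H^{-1}X)\longrightarrow\Ht([d],X)\longrightarrow\Der(\G)(B,X),\\
\Ext^1_\G(B,H^{-1}X)\longrightarrow\Der(\G)(B,X)\longrightarrow\G(B,H^0X).
\end{gather*}
Since $H^{-1}X\in\F$, the group $\G(A,H^{-1}X)$ embeds in $\G(A_0,H^{-1}X)$. If $(X_i)$ is a null system in $\Ht$, then $(H^{-1}X_i)$ and $(H^0X_i)$ are null systems in $\G$. Now (G1) gives $\varinjlim\Ht([d],X_i)=0$, so $[d]$ is finitely generated.

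Conversely, let $[d]$ be finitely generated, and let $A_i$ range over the finitely generated subobjects of $A$. Consider the epimorphisms $\phi_i\colon A\to F_i:=f(A/A_i)$. The $F_i[1]$ form a null system in $\Ht$, so $[d]\to A[1]\to F_i[1]$ vanishes for some $i$. Thus $\phi_i=\psi d$ for some $\psi\colon B\to F_i$. By (G1), $\psi$ becomes zero in some $F_j$ with $j\ge i$. Then $\phi_j=0$, that is, $A/A_j\in\T$.
\end{proof}

Recall that a {\bf torsion presentation} is a morphism in $\fp(\G)$ with cokernel in $\T$.

\begin{lema}\label{approx}
Let $\bt$ be of finite type, and let $d\colon A\to P$ be a $\bt$-map with $P$ and $\Coker d$ finitely presented. Then $[d]=\varinjlim[\bar c_i]$ for a direct system of torsion presentations $c_i\colon N_i\to P$ with $\Img c_i=\Img d$. The maps $[\bar c_i]\to[d]$ are chain maps that are the identity on $P$.
\end{lema}
\begin{proof}
Write $A=\varinjlim N_i$ with $N_i\in\fp(\G)$, and let $c_i$ be the composite $N_i\to A\to P$. As $\Img d$ is finitely generated, $\Img c_i=\Img d$ for all large $i$. We have $\varinjlim t(\Ker c_i)=t(\Ker d)=0$, so (H2) applies.
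\end{proof}

\begin{teor}\label{thmA}
The following assertions are equivalent:
\begin{enumerate}[\rm (1)]
\item $\Ht$ is a locally finitely generated Grothendieck category;
\item $\T=\varinjlim\Tfp$;
\item $\bt$ is generated by finitely presented objects.
\end{enumerate}
In this case the objects $[\bar c]$, with $c$ a torsion presentation, are finitely generated and generate $\Ht$.
\end{teor}
\begin{proof}
Each assertion forces $\bt$ to be of finite type. The implication ``(2)$\Rightarrow$(3)'' is clear, and its converse is Proposition~\ref{strong}.

\smallskip\noindent
(1)$\Rightarrow$(3). For $T\in\T$, write $T[0]=\varinjlim M_i$ with each $M_i$ finitely generated. Then $T=\varinjlim H^0(M_i)$. By Proposition~\ref{fg} and Lemma~\ref{lift}(1), each $H^0(M_i)$ is a quotient of an object of $\Tfp$. So $\T=\Gen(\Tfp)$.

\smallskip\noindent
(2)$\Rightarrow$(1). The objects $[\bar c]$ are finitely generated by Proposition~\ref{fg}. To see that they generate, we begin as in the proof of \cite[Theorem~6.1]{PSV}. Given a $\bt$-map $d\colon A\to B$, write $T:=\Coker d=\varinjlim T_i$ with $T_i\in\Tfp$. The $\bt$-maps $d_i:=(d,0)\colon A\to B\times_TT_i$ have cokernels $T_i$, and $[d]=\varinjlim[d_i]$. After choosing a frame, Lemma~\ref{approx} expresses each $[d_i]$ as a direct limit of objects $[\bar c]$.
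\end{proof}

\section{Finitely presented objects in the heart}\label{s4}

Throughout this section $\bt$ is generated by finitely presented objects. The description of $\fp(\Ht)$ is parallel to Proposition~\ref{fg}, except that all frames have to be considered.

\begin{defi}
A $\bt$-map $d\colon A\to B$ is {\bf tight} if $\Coker d$ is finitely generated and $A_p$ is $\bt$-finitely presented for every frame $p$. A torsion presentation $c$ is {\bf tight} if $\bar c$ is.
\end{defi}

For $c\colon N\to P$, the pullback of $\bar c$ along $Q\to P$ has source $(N\times_PQ)/t(\Ker c)$. So this agrees with the definition in the Introduction.

\begin{teor}\label{fp}
A $\bt$-map $d\colon A\to B$ is tight if and only if $[d]\in\fp(\Ht)$.
\end{teor}
\begin{proof}
Let $d$ be tight. Then $[d]$ is finitely generated, by Proposition~\ref{fg}. By Theorem~\ref{thmA} and (G3), we must show that an epimorphism $\pi\colon X\to[d]$, with $X$ finitely generated, has finitely generated kernel. Lemma~\ref{chain} gives a frame $p$ and a $\bt$-map $g\colon A'\to A_p$ with $X\cong[d_pg]$ and $\Ker\pi\cong[g]$. By Proposition~\ref{fg}, there is a finitely generated $A'_0\subseteq A'$ with $A'/A'_0\in\T$.

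By tightness, there is an epimorphism $e\colon N\to A_p$ with $N\in\fp(\G)$ and $T:=\Ker e\in\T$. It is a frame of $g$, and $A'_e\to A'$ is an epimorphism with kernel $T$. Choose a finitely generated subobject of $A'_e$ with image $A'_0$. The quotient of $A'_e$ by it is an extension of $A'/A'_0$ by a quotient of $T$, hence torsion. So $[g]$ is finitely generated, again by Proposition~\ref{fg}.

\smallskip
Conversely, let $[d]\in\fp(\Ht)$. Then $\Coker d$ is finitely presented, by (H2). Since $[d_p]\cong[d]$ for every frame, it suffices to show that $A$ is $\bt$-finitely presented when $B\in\fp(\G)$. One of the maps in Lemma~\ref{approx} must be a split epimorphism. Thus we have a torsion presentation $c\colon N\to B$ with $\Img c=\Img d$, and a morphism $g\colon N/t(\Ker c)\to A$ with $dg=\bar c$, such that $(g,1)\colon[\bar c]\to[d]$ splits in $\Ht$.

In particular, $g$ maps $\Ker\bar c$ onto $\Ker d$. As $\Img\bar c=\Img d$, it follows that $g$ is epic. Put $K:=\Ker g$. By \eqref{oct}, $K[1]$ is a direct summand of $[\bar c]$, so it is finitely generated in $\Ht$. Proposition~\ref{fg}, applied to $K\to0$, gives a finitely generated $K_0\subseteq K$ with $K/K_0\in\T$. Choose a finitely generated $L\subseteq N$ with image $K_0$ in $N/t(\Ker c)$. Then $N/L$ is finitely presented. The kernel of the epimorphism $N/L\to A$ is an extension of $K/K_0$ by a quotient of $t(\Ker c)$, so it is torsion.
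\end{proof}

A finitely $2$-presented frame does the work of all the others.

\begin{cor}\label{one}
\begin{enumerate}[\rm (1)]
\item A torsion presentation $c\colon N\to P$ is tight if $N_p\in\fp(\G)$ for all frames $p$. This holds whenever $P\in\fp_2(\G)$. In particular, $f(N)[1]\in\fp(\Ht)$ for all $N\in\fp(\G)$.
\item Let $d\colon A\to B$ be a $\bt$-map with a frame $p\colon Q\to B$ such that $Q\in\fp_2(\G)$. Then $[d]\in\fp(\Ht)$ if and only if $A_p$ is $\bt$-finitely presented.
\end{enumerate}
\end{cor}
\begin{proof}
(1). The first claim is immediate from the definition. The second follows from \eqref{pb} and (G2). For the third, take $P=0$ and apply Theorem~\ref{fp}.

\smallskip\noindent
(2). If $A_p$ is $\bt$-finitely presented, then $d_p=\bar c$ for a torsion presentation $c$ with target $Q$. By (1) and Theorem~\ref{fp}, $[d]\cong[\bar c]\in\fp(\Ht)$. The converse is part of Theorem~\ref{fp}.
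\end{proof}

\section{Locally finitely presented hearts}\label{s5}

We prove the general criterion first, and then treat the three cases of Corollary~C.

\subsection{The general criterion}

\begin{teor}\label{thmB}
The following assertions are equivalent:
\begin{enumerate}[\rm (1)]
\item $\Ht$ is a locally finitely presented Grothendieck category;
\item $\bt$ is generated by finitely presented objects and every torsion presentation has a tight refinement.
\end{enumerate}
\end{teor}
\begin{proof}
By Theorem~\ref{thmA}, we may assume that $\bt$ is generated by finitely presented objects. Let $c\colon N\to P$ be a torsion presentation, with cokernel $T$.

\smallskip\noindent
(2)$\Rightarrow$(1). By Theorem~\ref{thmA}, it is enough to show that $[\bar c]\in\Gen(\fp(\Ht))$. Put $F:=\Ker\bar c$ and let $c'$ be a tight refinement of $c$. The composite $[\overline{c'}]\to[\bar c]\to T[0]$ is the canonical epimorphism of $[\overline{c'}]$ onto its $H^0$, up to isomorphism. Hence $F[1]\oplus[\overline{c'}]\to[\bar c]$ is epic in $\Ht$. The object $[\overline{c'}]$ is finitely presented by Theorem~\ref{fp}. Writing $F=\varinjlim N_i$ with $N_i\in\fp(\G)$, we get $F[1]=\varinjlim f(N_i)[1]$, and Corollary~\ref{one}(1) concludes the argument.

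\smallskip\noindent
(1)$\Rightarrow$(2). As $[\bar c]$ is finitely generated, there is an epimorphism $\pi\colon M\to[\bar c]$ with $M\in\fp(\Ht)$. Let $Y_j$ range over the finitely generated subobjects of $\Ker\pi$. The kernel of $H^0(M)\to T$ is finitely generated by (G2). By (H2), it is the direct union of the kernels of the epimorphisms $H^0(M)\to H^0(M/Y_j)$. So, replacing $M$ by some $M/Y_j$, we may assume that $H^0(\pi)$ is invertible.

By Lemma~\ref{chain}, we may take $M=[d']$, with $d'\colon A'\to Q$ and $Q\in\fp(\G)$, and we may take $\pi$ to be a chain map. By Theorem~\ref{fp}, $d'$ is tight. The frame $1_Q$ yields an epimorphism $N_1\to A'$ with $N_1\in\fp(\G)$ and torsion kernel. Using $\pi^{-1}\colon A'\to N/t(\Ker c)$, the component of $\pi$ in degree $-1$, form
\[
E:=N_1\times_{N/t(\Ker c)}N.
\]
The epimorphism $E\to N_1$ has kernel $t(\Ker c)$, which lies in $\Gen(\Tfp)$ by Proposition~\ref{strong}. Lemma~\ref{lift}(2) provides $N'\to E$, with $N'\in\fp(\G)$, such that $N'\to N_1$ is epic with torsion kernel. The same is then true of $N'\to A'$. So the composite $c'\colon N'\to A'\to Q$ satisfies $\overline{c'}=d'$, and it is tight. The morphisms $N'\to E\to N$ and $\pi^0\colon Q\to P$ make $c'$ a refinement of $c$.
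\end{proof}

\subsection{When the refinement condition is automatic}

\begin{cor}\label{corC}
Assume one of the following:
\begin{enumerate}[\rm (a)]
\item $\G$ has a set of generators $\Scal\subseteq\fp_2(\G)$;
\item $\Ext^2_\G(T,-)$ preserves direct limits in $\F$, for each $T\in\Tfp$;
\item $\G=\Qcoh(\X)$ for a quasi-compact semi-separated scheme $\X$.
\end{enumerate}
Then $\Ht$ is a locally finitely presented Grothendieck category if and only if $\bt$ is generated by finitely presented objects.
\end{cor}
\begin{proof}
Necessity follows from Theorem~\ref{thmA}. Let $\bt$ be generated by finitely presented objects.

\smallskip\noindent
(a). Given a torsion presentation $c\colon N\to P$, choose a frame $p\colon Q\to P$ with $Q\in\summ(\Scal)$. By \eqref{pb} and (G2), $N_p$ is finitely generated. Take an epimorphism $N'\to N_p$ with $N'\in\fp(\G)$. Then $N'\to Q$ refines $c$, and it is tight by Corollary~\ref{one}(1). Now apply Theorem~\ref{thmB}.

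\smallskip\noindent
(b). By \cite[Theorem~6.1]{PSV}, $\Ht$ is locally finitely presented provided that $\T=\varinjlim\Tfp$ and that $\Ext^k_\G(T,-)$ preserves direct limits in $\F$, for $T\in\Tfp$ and $k=1,2$. In view of Proposition~\ref{strong}, only the case $k=1$ needs proof. By (G1), only surjectivity of the comparison map is in question.

Let $F=\varinjlim F_i$ with $F_i\in\F$. Let $K_i$ and $F'_i$ be the kernel and the image of $F_i\to F$. Represent $\xi\in\Ext^1_\G(T,F)$ by $0\to F\to E\to T\to0$, and choose a finitely generated $E_0\subseteq E$ mapping onto $T$. Then $E_0\cap F$ is finitely generated, so it lies in some $F'_i$. Thus $\xi$ comes from a class $\xi_i\in\Ext^1_\G(T,F'_i)$. The $K_j$ form a null system in $\F$, so $\varinjlim\Ext^2_\G(T,K_j)=0$. Therefore, for large $j$, the image of $\xi_i$ in $\Ext^1_\G(T,F'_j)$ is killed by the connecting map to $\Ext^2_\G(T,K_j)$. It then lifts to $\Ext^1_\G(T,F_j)$, as required.

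\smallskip\noindent
(c). The category $\Qcoh(\X)$ is locally finitely presented, and its finitely presented objects are the sheaves of finite presentation. Since $\X$ is semi-separated, $\Der^b(\Qcoh(\X))$ is equivalent to the bounded derived category of $\mathcal O_\X$-modules with quasi-coherent cohomology. For both facts see \cite[Appendix~B]{TT}.

Let $c$ be a torsion presentation. By Noetherian approximation (\cite[Theorem~C.9]{TT} and \cite[8.5.2]{EGA}), $c\cong\rho^*c_0$ for a morphism $\rho\colon\X\to\X_0$ to a Noetherian scheme and a map $c_0$ of coherent sheaves. A bounded complex of coherent sheaves on $\X_0$ receives a morphism from a perfect complex that is invertible on cohomology above any prescribed degree \cite[Theorem~4.1]{LN}. Choose $K_0\to[c_0]$ with $K_0$ perfect, invertible on $H^i$ for $i\geq0$. Then $K:=\mathbf L\rho^*K_0$ is perfect and has no positive cohomology. The composite $K\to\mathbf L\rho^*[c_0]\to[c]$ is invertible on $H^0$, and it factors through $\tau^{\ge-1}K$.

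We claim that, if $e\colon L\to Q$ has $Q\in\fp(\G)$ and $[e]\cong\tau^{\ge-1}K$, then $L\in\fp(\G)$. This can be checked on affine open subsets. There, $K$ is represented by a complex of finitely generated projective modules in degrees $\le0$, and $K\to[e]$ by a chain map. Put $N':=\Coker(K^{-2}\to K^{-1})$, a finitely presented module. The chain map induces a quasi-isomorphism from $(N'\to K^0)$ to $[e]$. Its cone is an exact sequence $0\to N'\to K^0\oplus L\to Q\to0$, which proves the claim.

By Lemma~\ref{chain}(1), $\tau^{\ge-1}K\to[c]$ is isomorphic to a chain map $[c']\to[c]$, where $c'$ has finitely presented target. The claim, applied to $c'$, shows that $c'$ is a refinement of $c$. Applied to each $c'_p$, it shows that $c'$ is tight, by Corollary~\ref{one}(1). Theorem~\ref{thmB} ends the proof.
\end{proof}

\begin{rem}
{\rm If $P\in\G$ is compact in $\Der(\G)$, then $\Der(\G)(P,-)$ takes directed homotopy colimits to direct limits (see \cite[Proposition~1.4.4.1]{Lu}). So $P\in\fp_n(\G)$ for all $n$, and ($\bullet$) implies (a). The proof of case (a) uses no compact generation. We do not know whether (c) extends to all quasi-compact quasi-separated schemes.}
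\end{rem}

\section{Locally coherent hearts}\label{s6}

Lemma~\ref{chain} puts each epimorphism between finitely presented objects of $\Ht$ in the form \eqref{oct}. Together with Section~\ref{s4}, this turns local coherence into a condition inside $\G$.

\begin{teor}\label{thmE}
The following assertions are equivalent:
\begin{enumerate}[\rm (1)]
\item $\Ht$ is a locally coherent Grothendieck category;
\item assertion $(2)$ of Theorem~\ref{thmB} holds and, for all $\bt$-maps $A'\xrightarrow{g}A\xrightarrow{d}P$ with $P\in\fp(\G)$, if $d$ and $dg$ are tight then $g$ is tight.
\end{enumerate}
If $\G$ has a set of generators $\Scal\subseteq\fp_2(\G)$, they are also equivalent to:
\begin{enumerate}[\rm (1)]\setcounter{enumi}{2}
\item $\bt$ is generated by finitely presented objects and, for all $\bt$-maps $A'\xrightarrow{g}A\xrightarrow{d}P$ with $A'$ and $A$ $\bt$-finitely presented and $P\in\summ(\Scal)$, the object $A'\times_AQ$ is $\bt$-finitely presented for some (equivalently, every) epimorphism $Q\to A$ with $Q\in\summ(\Scal)$.
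\end{enumerate}
\end{teor}
\begin{proof}
By Theorem~\ref{thmB} and Corollary~\ref{corC}(a), each assertion implies both assertions of Theorem~\ref{thmB}, so we assume these. The class $\fp(\Ht)$ is closed under cokernels. Hence (1) holds if and only if it is closed under kernels of epimorphisms: this closure gives first the image, and then the kernel, of any morphism in $\fp(\Ht)$.

\smallskip\noindent
(1)$\Rightarrow$(2). Apply Theorem~\ref{fp} to the exact sequence \eqref{oct}.

\smallskip\noindent
(2)$\Rightarrow$(1). By Lemma~\ref{chain}, an epimorphism between objects of $\fp(\Ht)$ is isomorphic to $[dg]\to[d]$, for $\bt$-maps $A'\xrightarrow{g}A\xrightarrow{d}P$ with $P\in\fp(\G)$. By Theorem~\ref{fp}, $d$ and $dg$ are tight. Thus $g$ is tight, and the kernel $[g]$ is finitely presented.

\smallskip\noindent
(1)$\Leftrightarrow$(3). In the previous paragraph $P$ can be chosen in $\summ(\Scal)$. For such a $P$, Corollary~\ref{one}(2) says that $[d]$ and $[dg]$ are finitely presented exactly when $A$ and $A'$ are $\bt$-finitely presented. In that case there are epimorphisms $Q\to A$ with $Q\in\summ(\Scal)$, and each of them is a frame of $g$. By the same corollary, $[g]\in\fp(\Ht)$ if and only if $A'\times_AQ$ is $\bt$-finitely presented.
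\end{proof}

As an application, we obtain a common extension of two results that were proved separately: \cite[Corollary~E]{PSV}, where the projective generators are torsionfree, and the equivalence ``(1)$\Leftrightarrow$(2)'' of \cite[Corollary~8.6]{PSV}, where $\G$ is locally coherent (see also \cite[Theorem~5.2]{Sa}).

\begin{cor}
Let $\bt$ be of finite type and let $\Scal\subseteq\fp_2(\G)$ be a set of generators. Suppose that, for each $P\in\summ(\Scal)$, the object $t(P)$ is finitely generated and all finitely generated torsion subobjects of $P$ lie in $\fp_2(\G)$. The following assertions are equivalent:
\begin{enumerate}[\rm (1)]
\item $\Ht$ is locally coherent;
\item $f(N)\in\fp_2(\G)$ for all $N\in\fp(\G)$;
\item $t$ preserves finitely presented objects and $\F\cap\fp(\G)\subseteq\fp_2(\G)$.
\end{enumerate}
\end{cor}
\begin{proof}
The equivalence ``(2)$\Leftrightarrow$(3)'' follows from (G2).

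\smallskip\noindent
(1)$\Rightarrow$(2). Take an epimorphism $P\to N$ with $P\in\summ(\Scal)$, and let $K$ be the kernel of $f(P)\to f(N)$. By (G2), $f(P)\in\fp_2(\G)$. The object $K[1]$ is the kernel of $f(P)[1]\to f(N)[1]$, so it is finitely presented by Corollary~\ref{one}(1) and local coherence. By Theorem~\ref{fp}, $K$ is $\bt$-finitely presented. Being torsionfree, it equals $f(N')$ for some $N'\in\fp(\G)$. In particular $K$ is finitely generated, so $f(N)\in\fp(\G)$. This holds for every $N$, and hence for $N'$. Therefore $K\in\fp(\G)$ and $f(N)\in\fp_2(\G)$.

\smallskip\noindent
(2,3)$\Rightarrow$(1). The functor $t$ preserves direct limits and finitely presented objects, so $\T=\varinjlim\Tfp$. Let $d\colon A\to P$ be a $\bt$-map with $A$ $\bt$-finitely presented and $P\in\summ(\Scal)$. Write $d=\bar c$ for a torsion presentation $c\colon N\to P$. By hypothesis $W:=c(t(N))\in\fp_2(\G)$, so $K:=t(N)\cap\Ker c$ is finitely presented. Since $t(\Ker c)\subseteq K\subseteq\Ker c$, we have $t(K)=t(\Ker c)$. Thus $A$ has a filtration with factors $f(K)$, $W$ and $f(N)$, and $A\in\fp_2(\G)$.

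In the situation of Theorem~\ref{thmE}(3), this applies to both $d$ and $dg$. Hence $A'\times_AQ=\Ker(A'\oplus Q\to A)$ is finitely presented, by (G2).
\end{proof}

\section{A heart that is not locally finitely presented}\label{s7}

The example is a Gabriel quotient of a module category. Informally, it is a family of categories indexed by a convergent sequence. The torsion class is supported at the limit point, while the failure of finite presentation occurs at the isolated points.

\begin{teor}\label{thmD}
For each field $k$, there are a $k$-linear Grothendieck category $\G$ with a finitely presented generator and a simple object $S\in\fp_2(\G)$ such that:
\begin{enumerate}[\rm (1)]
\item the coproducts of copies of $S$ form a hereditary torsion class $\T$, with $\Tfp\subseteq\fp_2(\G)$;
\item the heart of $\bt=(\T,S^\perp)$ is a locally finitely generated Grothendieck category that is not locally finitely presented.
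\end{enumerate}
\end{teor}

\subsection{The category}
Take the quiver $1\to2\to3$ and add countably infinitely many loops at $3$. Let $\Lambda$ be its path algebra over $k$ modulo all paths of length two. Write $P_i=e_i\Lambda$ for the projective right module spanned by the paths starting at $i$, and $S_i$ for its simple top. The radicals of $P_1$, $P_2$ and $P_3$ are $S_2$, $S_3$ and $S_3^{(\mathbb N)}$, respectively. So there is an exact sequence
\begin{equation}\label{res}
P_3\longrightarrow P_2\xrightarrow{\ a\ }P_1\longrightarrow S_1\longrightarrow0,\qquad\text{with }\Ker a\cong S_3.
\end{equation}
Note also that $\End_\Lambda(P_1)=k=\End_\Lambda(P_2)$.

Let $C$ be the ring of eventually constant sequences in $k$. Let $\varepsilon_n\in C$ be the idempotent supported at $n\in\mathbb N$, and put $I:=\bigoplus_n\varepsilon_nC$, so that $C/I=k$. For a $C$-module $Y$, put $Y_\infty:=Y/IY$. This functor is exact, since $C$ is von Neumann regular. Each element of $IY$ is annihilated by all but finitely many $\varepsilon_n$.

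Put $R:=\Lambda\otimes_kC$ and
\[
\Lcal:=\{Y\in\Mod R: Y_\infty=0\text{ and }Ye_2=Ye_3=0\}.
\]
This is a localizing subcategory. We define $\G:=(\Mod R)/\Lcal$, with quotient functor $q$ and section functor $\iota$.

The objects of $\Lcal$ are the coproducts of the modules $L_n:=S_1\otimes_k\varepsilon_nC$, and \eqref{res} shows that $L_n\in\fp_2(\Mod R)$. The essential image of $\iota$ consists of the $Y$ with $\Hom_R(L_n,Y)=0=\Ext^1_R(L_n,Y)$ for all $n$. It is therefore closed under direct limits. Hence $\iota$ preserves direct limits and $q$ preserves finitely presented objects. In particular, $q(R)$ is a finitely presented generator of $\G$.

The category $\G$ is $C$-linear. Since $(-)_\infty$ vanishes on $\Lcal$, it induces an exact functor $\sigma\colon\G\to\Mod\Lambda$ that preserves direct limits. For a $\Lambda$-module $M$, put $\widetilde M:=q(M\otimes_kC)$. This functor is exact, it preserves coproducts and finitely presented objects, and $\sigma(\widetilde M)=M$. For $Y\in\G$ we have $\G(\widetilde\Lambda,Y)_\infty=(\iota Y)_\infty=\sigma Y$. By left exactness, $\sigma$ therefore induces isomorphisms
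\begin{equation}\label{stalk}
\G(\widetilde M,Y)_\infty\cong\Hom_\Lambda(M,\sigma Y),\qquad\text{for $M$ finitely presented and $Y\in\G$.}
\end{equation}

\subsection{The torsion pair and its heart}

\begin{proof}[Proof of Theorem~\ref{thmD}]
Put $S:=\widetilde{S_1}\in\fp(\G)$. As $S_1\otimes_kI\in\Lcal$, we have $S\cong q(S_1\otimes_kC/I)$. So $S$ is simple and annihilated by $I$.

\smallskip\noindent
(1). By \eqref{stalk}, the functor $\G(\widetilde{P_1},-)_\infty$ is exact. Embedding $Y$ in an injective object, we deduce that $\Ext^1_\G(\widetilde{P_1},Y)_\infty=0$. Now apply $(-)_\infty$ to the long exact sequence of $0\to\widetilde{S_2}\to\widetilde{P_1}\to S\to0$. Since $S_2$ is finitely presented, \eqref{stalk} gives natural isomorphisms
\[
\Ext^1_\G(S,Y)=\Ext^1_\G(S,Y)_\infty\cong\Ext^1_\Lambda(S_1,\sigma Y).
\]
By \eqref{res}, the right-hand side preserves direct limits, and it vanishes when $Y$ is a coproduct of copies of $S$. Hence $S\in\fp_2(\G)$, and $\T$ is closed under extensions. As $S$ is simple, $\T$ is also closed under subobjects, quotients and coproducts, and $\Tfp=\summ(S)$.

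\smallskip\noindent
(2). The heart is a locally finitely generated Grothendieck category by Theorem~\ref{thmA}. By Theorem~\ref{thmB}, it remains to show that the torsion presentation
\[
c:=\widetilde a\colon\widetilde{P_2}\longrightarrow\widetilde{P_1}
\]
has no tight refinement. Suppose that $c'\colon N\to Q$ is one, with structure maps $\pi_1\colon N\to\widetilde{P_2}$ and $\pi_0\colon Q\to\widetilde{P_1}$.

We first split $\pi$ at the limit point. As $P_1$ and $P_2$ are projective, there is a morphism of arrows $s\colon a\to\sigma(c')$ such that $\sigma(\pi)s$ induces the identity on $\Coker a=S_1$. Both components of $\sigma(\pi)s$ are scalars. The one on $P_1$ must be $1$, and then so is the other, because $a\neq0$. Thus $\sigma(\pi)s=1$.

Next we spread this splitting to an isolated point. By \eqref{stalk}, the components of $s$ lift to $s_1\colon\widetilde{P_2}\to N$ and $s_0\colon\widetilde{P_1}\to Q$. The three morphisms
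\[
c's_1-s_0c,\qquad\pi_1s_1-1,\qquad\pi_0s_0-1
\]
are killed by $\sigma$. By \eqref{stalk} again, they are annihilated by a common idempotent $\varepsilon:=\varepsilon_n$. Hence the direct summand $c_\varepsilon\colon\varepsilon\widetilde{P_2}\to\varepsilon\widetilde{P_1}$ of $c$ is a retract of the arrow $c'$.

The cokernel of $c_\varepsilon$ is $\varepsilon S=0$, and its kernel is $V:=\varepsilon\widetilde{S_3}$. We have $V\neq0$, since $S_3\otimes_k\varepsilon C\notin\Lcal$. We also have $V\in\F$, since $\varepsilon$ acts as the identity on $V$ and as zero on $\T$. Therefore $V[1]\cong[\overline{c_\varepsilon}]$ is a direct summand of $[\overline{c'}]\in\fp(\Ht)$. Theorem~\ref{fp}, applied to $V\to0$, gives $V\cong N_1/T$ with $N_1\in\fp(\G)$ and $T\in\T$. As $\varepsilon T=0$, the object $V\cong\varepsilon N_1$ is finitely presented. But there is an exact sequence
\[
0\longrightarrow V^{(\mathbb N)}\longrightarrow\varepsilon\widetilde{P_3}\longrightarrow V\longrightarrow0.
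\]
By (G2), $V^{(\mathbb N)}$ is finitely generated, which contradicts $V\neq0$.
\end{proof}

\begin{thebibliography}{9999}

\bibitem[BBD]{BBD} {\sc Beilinson, A.; Bernstein, J.; Deligne, P.}: Faisceaux pervers. Ast\'erisque \textbf{100} (1982), 5--171.

\bibitem[BGP]{BGP} {\sc Bravo, D.; Gillespie, J.; P\'erez, M.A.}: Locally type $FP_n$ and $n$-coherent categories. arXiv:1908.10987.

\bibitem[BP]{BP} {\sc Bravo, D.; Parra, C.E.}: tCG torsion pairs. J. Algebra Appl. \textbf{18}(7) (2019).

\bibitem[EGA]{EGA} {\sc Grothendieck, A.}: \'El\'ements de g\'eom\'etrie alg\'ebrique IV, troisi\`eme partie. Publ. Math. IH\'ES \textbf{28} (1966).

\bibitem[HRS]{HRS} {\sc Happel, D.; Reiten, I.; Smal\o, S.O.}: Tilting in Abelian categories and quasitilted algebras. Mem. Amer. Math. Soc. \textbf{120} (1996).

\bibitem[J]{J} {\sc Jones, M.F.}: Coherence relative to an hereditary torsion theory. Comm. Algebra \textbf{10} (1982), 719--739.

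\bibitem[LN]{LN} {\sc Lipman, J.; Neeman, A.}: Quasi-perfect scheme-maps and boundedness of the twisted inverse image functor. Illinois J. Math. \textbf{51} (2007), 209--236.

\bibitem[Lu]{Lu} {\sc Lurie, J.}: Higher algebra (2017).

\bibitem[MP]{MP} {\sc Martini, L.; Parra, C.E.}: Local coherence of hearts associated with Thomason filtrations. arXiv:2101.12064.

\bibitem[PS1]{PS1} {\sc Parra, C.E.; Saor\'in, M.}: Direct limits in the heart of a $t$-structure: the case of a torsion pair. J. Pure Appl. Algebra \textbf{219} (2015), 4117--4143.

\bibitem[PS2]{PS2} {\sc Parra, C.E.; Saor\'in, M.}: Addendum to ``Direct limits in the heart of a $t$-structure: the case of a torsion pair''. J. Pure Appl. Algebra \textbf{220} (2016), 2467--2469.

\bibitem[PSV]{PSV} {\sc Parra, C.E.; Saor\'in, M.; Virili, S.}: Locally finitely presented and coherent hearts. Rev. Mat. Iberoam. \textbf{39}(1) (2023), 201--268. arXiv:1908.00649.

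\bibitem[Sa]{Sa} {\sc Saor\'in, M.}: On locally coherent hearts. Pacific J. Math. \textbf{287} (2017), 199--221.

\bibitem[SS]{SS} {\sc Saor\'in, M.; \v S\v tov\'i\v cek, J.}: $t$-Structures with Grothendieck hearts via functor categories. arXiv:2003.01401.

\bibitem[SSV]{SSV} {\sc Saor\'in, M.; \v S\v tov\'i\v cek, J.; Virili, S.}: $t$-Structures on stable derivators and Grothendieck hearts. arXiv:1708.07540.

\bibitem[St]{St} {\sc Stenstr\"om, B.}: Rings of quotients. Springer-Verlag (1975).

\bibitem[TT]{TT} {\sc Thomason, R.W.; Trobaugh, T.}: Higher algebraic $K$-theory of schemes and of derived categories. The Grothendieck Festschrift III, Birkh\"auser (1990), 247--435.

\bibitem[Z]{Z} {\sc Zhu, Z.}: Coherence relative to a weak torsion class. Czechoslovak Math. J. \textbf{68} (2018), 455--474.

\end{thebibliography}
\end{document}
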